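\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
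\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}

\begin{document}

\title{\textbf{The category generated by the locally analytic generalized Steinberg representations of $\GL_n$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a $p$-adic field. The $\Ext^1$-groups between adjacent locally $\Qp$-analytic generalized Steinberg representations of $\GL_n(L)$ attached to a Zelevinsky segment were computed by Y.~He. We classify all iterated extensions of these representations: they correspond to the nilpotent modules over an explicit quiver with relations. We also identify the triangulated category that they generate, by a formality theorem, and we determine the dimension of $\Ext^i$ for every pair of them and every $i$. There is no hypothesis on $L$, on the segment or on the dominant weight.
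\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Fix an extension $L$ of $\Qp$ of finite degree $d$ and integers $k,r\geq1$. Put $n=kr$ and $G=\GL_n(L)$. The coefficient field $E$ is finite over $\Qp$. We assume that it contains a square root of the cardinality of the residue field of $L$, and that the set $\Sigma_L$ of embeddings $L\hookrightarrow E$ has $d$ elements. The space $\sX=\Hom(L^\times,E)$ of continuous additive characters has dimension $d+1$.

Extensions between locally analytic generalized Steinberg representations carry the automorphic $\mathscr L$-invariants of the $p$-adic Langlands program. For the Borel subgroup, the first extension groups are due to Ding \cite{Ding} (see also \cite{Geh}), and higher ones were studied by Schraen \cite{Sch} and Qian \cite{Q1,Q2}. He \cite{He} extended Ding's theorem to an arbitrary Zelevinsky segment. In this paper we describe the abelian category and the triangulated category generated by these representations, in the generality of \cite{He}.

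Put $\Delta=\{1,\dots,k-1\}$; our $s\in\Delta$ is the simple root $sr$ of \cite{He}. For $I\subseteq\Delta$, let $P_I=L_IN_I$ be the group of lower block triangular matrices in $G$, the blocks being cut at the positions $sr$ with $s\in\Delta\setminus I$. Let $\pi$ be an absolutely irreducible cuspidal smooth representation of $\GL_r(L)$ and let $\nu=|\det|_L$. The segment $\{\pi\nu^{k-1},\dots,\pi\}$ gives representations
\[
\pi_\emptyset=\big(\boxtimes_{i=1}^k\pi\nu^{k-i}\big)\otimes\delta_{P_\emptyset}^{1/2},\qquad
\pi_I=\mathrm{soc}_{L_I}\big(\Ind_{P_\emptyset\cap L_I}^{L_I}\pi_\emptyset\big)^\infty ,
\]
where induction is unnormalized. Fix a weight $\underline\lambda$ of $\mathrm{Res}_{L/\Qp}\GL_n$ that is dominant for the upper triangular Borel subgroup. Let $F_I$ be the irreducible $\Qp$-algebraic representation of $L_I$ of highest weight $\underline\lambda$, and put $\sigma_I=\pi_I\otimes F_I$. Define
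\[
\bI_I=\big(\Ind_{P_I}^G\sigma_I\big)^{\Qp\text{-}\an},\quad
v_I^{\an}=\bI_I\Big/\sum_{J\supsetneq I}\bI_J,\qquad
i_I=\big(\Ind_{P_I}^G\pi_I\big)^\infty\otimes F_\Delta,\quad
v_I^{\lalg}=i_I\Big/\sum_{J\supsetneq I}i_J,
\]
and $\St^{\an}=v_\emptyset^{\an}$. Extension groups are those of the duals, taken in the category of all modules over the distribution algebra $D(G)$. The main result of \cite[Theorem 1.1]{He} is
\begin{equation}\label{He}
\Ext^1_G(v_I^{\lalg},v_J^{\an})\cong\sX\qquad\text{for } J\subseteq I,\ |I|=|J|+1.
\end{equation}

Our first result shows that (\ref{He}) describes one family of arrows of a quiver, and it gives the other arrows and all the relations. Let $R=\mathrm{Sym}(\sX^*)$, with augmentation ideal $\fm$, and put
\[
B=\begin{pmatrix}R&\fm\\R&R\end{pmatrix},\qquad \cB=R\otimes_E\bigotimes_{s\in\Delta}B .
\]
Thus $B$ is given by a quiver with vertices $0,1$, an arrow $\partial:0\to1$, arrows $\alpha(u):1\to0$ depending linearly on $u\in\sX^*$, and the relations
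\begin{equation}\label{cubic}
\alpha(u)\,\partial\,\alpha(u')=\alpha(u')\,\partial\,\alpha(u).
\end{equation}
Let $S_0,S_1$ be the simple modules at the two vertices. Let $S_I$ be the tensor product of $R/\fm$, of $S_1$ for each $s\in I$, and of $S_0$ for each $s\in\Delta\setminus I$. A $\cB$-module is called \emph{nilpotent} if it has a finite filtration with quotients among the $S_I$. Likewise, let $\cF$ be the category of admissible locally $\Qp$-analytic representations of $G$ that have a finite filtration with quotients among the $v_I^{\an}$.

\begin{thm}\label{A}
There is an exact equivalence $\Xi$ from the category of nilpotent $\cB$-modules to $\cF$, with $\Xi(S_I)\cong v_I^{\an}$. It can be chosen so that $\Xi(M)$ has a central character if and only if $\fm\otimes1$ annihilates $M$.
\end{thm}

The higher extension groups depend on $r$, and they require a larger algebra. For $j\geq1$, let $\mathsf H_j$ be the exterior $E$-algebra on a generator $x_0$ of degree $1$ and generators $x_{i,\iota}$ of degree $2i-1$, where $1\leq i\leq jr$ and $\iota\in\Sigma_L$. We set $x_{i,\iota}=0$ in $\mathsf H_j$ for $i>jr$. The rule $x\mapsto x\otimes1+1\otimes x$ on generators defines homomorphisms $\mathsf H_{j+j'}\to\mathsf H_j\otimes\mathsf H_{j'}$. If $L_I=\prod_i\GL_{k_ir}(L)$, put $\cH_I=\bigotimes_i\mathsf H_{k_i}$. We get restriction maps $\cH_I\to\cH_J$ for $J\subseteq I$.

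Let $\cH$ be the dg category with zero differential whose objects are the subsets of $\Delta$, and where
\begin{equation}\label{Hcat}
\Hom_{\cH}(I,J)=\cH_J\ \text{ if }J\subseteq I,\qquad \Hom_{\cH}(I,J)=0\ \text{ otherwise},\qquad y\circ x=y\cdot\mathrm{res}(x).
\end{equation}
Write $\Tr(\cH)$ for its triangulated category of twisted complexes. Let $C_I\in\Tr(\cH)$ be the total complex of the cube formed by the subsets $K\supseteq I$, placed in degree $-|K\setminus I|$, and by the morphisms $1$ between them. Finally, let $\cD$ be the triangulated category generated by the $v_I^{\an}$ inside the opposite of the derived category of $D(G)$-modules.

\begin{thm}\label{B}
\begin{itemize}
\item[(i)] The derived endomorphism algebra of $\bigoplus_I\bI_I$ is formal. There is a triangulated equivalence $\Tr(\cH)\simeq\cD$ sending $I$ to $\bI_I$ and $C_I$ to $v_I^{\an}$.
\item[(ii)] For every $V\in\cD$, the restriction map $\Ext_G^\bullet(v_I^{\an},V)\to\Ext_G^\bullet(v_I^{\lalg},V)$ is bijective.
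\end{itemize}
\end{thm}

In particular, all Yoneda and Massey products between the $v_I^{\an}$ are computed in $\cH$. They depend only on $(d,k,r)$, and not on $\pi$ or $\underline\lambda$.

We turn to dimensions. Put
\[
h_0=1,\qquad h_j=(1+t)\prod_{i=1}^{jr}(1+t^{2i-1})^d,\qquad g_j=h_j-h_{j-1}\qquad(j\geq1).
\]
Given arbitrary $I,J\subseteq\Delta$, write $(I\setminus J)\cup\{0,k\}=\{s_0<\dots<s_m\}$. Let $f_j(a)$ be the least $b\leq m$ such that $s_b\geq s_a+j$. If there is no such $b$, or if $a=m+1$, put $f_j(a)=m+1$. For $0\leq a<b\leq m+1$, put $\rho(a,b)=s_{b-1}-s_a$ and define $\phi_{a,b}\in\mathbb Z[[t]]$ by
\begin{equation}\label{rec}
h_{\rho(a,b)}\,\phi_{a,b}=\delta_{a,m}+t\,\delta_{b,m}+\sum_{j=1}^{\rho(a,b)}g_j\,\phi_{a,f_j(a)}+t\sum_{j=1}^{k}g_j\,\phi_{\max(b,f_j(a)),\,f_j(b)},
\end{equation}
where $\delta$ is the Kronecker symbol and $\phi_{a,a}=0$.

Each pair $a'<b'$ on the right has either $a'>a$, or $a'=a$ and $b'<b$, so the recursion terminates. If such a pair occurs with the factor $g_j$, then $\rho(a',b')<j$, and so $g_j/h_{\rho(a',b')}\in\mathbb Z_{\geq0}[t]$. Hence (\ref{rec}) computes the polynomials $h_{\rho(a,b)}\phi_{a,b}$ without any subtraction.

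\begin{thm}\label{C}
For all $I,J\subseteq\Delta$,
\[
\mathsf P_{I,J}(t):=\sum_i\dim_E\Ext^i_G(v_I^{\lalg},v_J^{\an})\,t^i=\sum_i\dim_E\Ext^i_G(v_I^{\an},v_J^{\an})\,t^i=t^{|J\setminus I|-m}\,\phi_{0,1}.
\]
\end{thm}

\begin{cor}\label{D}
\begin{itemize}
\item[(a)] Suppose that $I\setminus J=\{s\}$, and write $\{s,k-s\}=\{a,b\}$ with $a\leq b$. Then
\[
\mathsf P_{I,J}=t^{|J\setminus I|}\big(h_b(h_a-1)+t^{-1}(h_k-h_b)\big).
\]
\item[(b)] $\mathsf P_{\Delta,\emptyset}$ is the coefficient of $y^k$ in $(1+y)\big/\big(1-\sum_{j\geq1}t^{1-j}g_j\,y^j\big)$.
\item[(c)] The lowest term of $\mathsf P_{I,J}$ has degree $|I\setminus J|+|J\setminus I|$. Its coefficient is $\sum\prod_i c_{|Z_i|}$, summed over the partitions $\{Z_i\}$ of $I\setminus J$ into sets of consecutive integers. Here $c_1=d+1$, while for $j\geq2$ we have $c_j=d$ if $r=1$ and $c_j=0$ if $r>1$.
\item[(d)] The degree of $\mathsf P_{I,J}$ is $dn^2+1+|J|-|I|$.
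\end{itemize}
\end{cor}

For $J\subseteq I$, the coefficient of $t$ in (a) is $d+1$, as in (\ref{He}). For instance, if $L=\Qp$ and $r=k=2$, then
\[
\mathsf P_{\Delta,\emptyset}=(1+t)^2(1+t^3)(2t+t^2+t^3+3t^4+t^5+t^6+t^{11}).
\]

\begin{rmk}
The closest earlier work on higher extensions is that of Qian \cite{Q1,Q2}, for $r=1$ and locally $L$-analytic representations. It studies the spectral sequence of the Tits complex, including its degeneration at the second page, and makes the lowest non-vanishing groups and their cup products explicit. For $r>1$ and $L=\Qp$, the lowest group and a vanishing range are deduced from it in \cite[Theorems 6.1 and 6.2]{He}, with a fixed central character. Corollary \ref{D}(c) gives the same numbers for $L=\Qp$, and we do not claim it as new. To our knowledge, Theorem \ref{A}, Theorem \ref{B}(i) and the formula of Theorem \ref{C} are new already for $r=1$.

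The smooth extension groups are due to Dat \cite{Dat} and Orlik \cite{Orl}, and a quiver description of the smooth extension algebra is given in \cite{CS}. For $d=1$, the relation (\ref{cubic}) is familiar from perverse coherent sheaves on the blow-up of a plane \cite{NY}.
\end{rmk}

\begin{rmk}
Formality fails for the $v_I^{\an}$ themselves as soon as $k\geq2$ (Corollary \ref{massey}). This is why Theorem \ref{B} is formulated through the $\bI_I$. It determines the Yoneda algebra of the $v_I^{\an}$, but we do not give a minimal presentation of that algebra. The conjectural enlarged representations of \cite[Section 6.2]{He} are not considered here.
\end{rmk}

\subsection*{Sketch of the proofs}

In Section \ref{secind} we compute Lie algebra homology stalk by stalk on $P_I\backslash G$. This identifies $\Ext_G^\bullet(\bI_I,\bI_J)$ with the cohomology of $P_J$ when $J\subseteq I$.

In Section \ref{secformal} we show that the cochain algebras of the $P_J$ are formal, compatibly with all restriction maps. The main observation is that $D(P_J)$ has the same cohomology as its small subalgebra $U(\fl_J)\rtimes\Gamma_J$, where $\Gamma_J$ is an extended affine Weyl group. On this subalgebra, invariant differential forms give a functorial model. Theorem \ref{B} follows.

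The Tits complexes then reduce Theorem \ref{C} to a computation of $\mathrm{Tor}$ over a triangular matrix algebra, which is carried out in the Appendix. Theorem \ref{A} is obtained by applying Koszul duality to the part of $\cH$ generated in degree one.

\section{Preliminaries}

\subsection{General notation}

All groups are regarded as $\Qp$-analytic groups, and a Gothic letter denotes the $\Qp$-Lie algebra tensored with $E$. Let $T\subseteq G$ be the diagonal torus. We write $V^*$ for the linear dual and $V^\vee$ for the continuous dual. Locally algebraic representations carry the finest locally convex topology. We put $\Ext_H^i(V,W)=\Ext^i_{D(H)}(W^\vee,V^\vee)$, and we write $\Ext_H^{i,\infty}$ for extension groups of smooth representations.

If $F$ is a finite-dimensional locally analytic representation of $H$, then $h\mapsto h\otimes\delta_h$ extends to a continuous homomorphism $D(H)\to\End(F)\otimes D(H)$. So $F\otimes M$ is a $D(H)$-module for every abstract $D(H)$-module $M$. A locally algebraic representation $\sigma$ is a union of such $F$ over any compact open subgroup. Passing to the limit gives an adjoint pair of exact functors $\sigma\otimes-$ and $\Hom_E(\sigma,-)$ on $D(H)$-modules. In particular, $\Ext_H^\bullet(V,F\otimes W)=\Ext_H^\bullet(F^*\otimes V,W)$.

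For a dg category $\cA$, let $\Tr(\cA)$ be the homotopy category of one-sided twisted complexes \cite{BK}. It is generated by the objects of $\cA$ as a triangulated category, and quasi-equivalences induce equivalences on $\Tr$. A dg functor from $\cA$ to complexes of modules extends to a triangulated functor from $\Tr(\cA)$ to the derived category. By the five lemma, this extension is fully faithful if it is bijective on morphisms of all degrees between objects of $\cA$.

\subsection{Generalized Steinberg representations}

The following statements are all that we take from \cite{He}. For a permutation matrix $w$, put $Q_w=P_J\cap w^{-1}P_Iw$ and $\pi_I^w(g)=\pi_I(wgw^{-1})$.

\begin{pro}[He]\label{input}
Let $I,J\subseteq\Delta$.
\begin{itemize}
\item[(1)] If $J\subseteq I$, then $\pi_J$ is the space of $(N_J\cap L_I)$-coinvariants of $\pi_I$.
\item[(2)] The Tits complex $\bI_\Delta\to\dots\to\bigoplus_{K\supseteq I,\,|K\setminus I|=1}\bI_K\to\bI_I$ is a resolution of $v_I^{\an}$. The analogous complex of the $i_K$ is a resolution of $v_I^{\lalg}$.
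\item[(3)] We have $\Ext^{\bullet,\infty}_{L_J}(1,1)\cong\wedge^\bullet\Hom_{\sm}(L_J,E)$. Tensoring with $\pi_J$ maps this space isomorphically onto $\Ext^{\bullet,\infty}_{L_J}(\pi_J,\pi_J)$.
\item[(4)] The group $\Ext^{\bullet,\infty}_{P_J}(\ind_{Q_w}^{P_J}\pi_I^w,\pi_J)$ vanishes unless $J\subseteq I$ and $w\in P_I$.
\end{itemize}
\end{pro}

Parts (1), (2) and (3) are \cite[Proposition 3.1]{He}, \cite[Propositions 4.4 and 4.5]{He} and \cite[Lemma 7.4]{He} respectively; see also \cite{Orl,OS}. Taking $N_J$-coinvariants is exact on smooth representations, so
\begin{equation}\label{coinv}
\Ext^{\bullet,\infty}_{P_J}(W,\tau)=\Ext^{\bullet,\infty}_{L_J}(W_{N_J},\tau)
\end{equation}
for smooth representations $W$ of $P_J$ and $\tau$ of $L_J$. Hence (4) is the vanishing for the graded pieces of the smooth Bruhat filtration, in \cite[Section 3.3 and proof of Lemma 5.4]{He}.

The analogue of (1) holds for $F_I$. We identify each $\sigma_I$ with $(\sigma_\Delta)_{N_I}$. This gives a transitive system of $P_J$-equivariant surjections $\sigma_I\to\sigma_J$ for $J\subseteq I$. They induce the inclusions $\bI_I\subseteq\bI_J$.

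\subsection{Smooth and locally analytic extension groups}

Let $D^\infty(H)$ be the algebra of locally constant distributions. By \cite[Proposition 3.1 and formula (+)]{ST2}, for a $D^\infty(H)$-module $M$ and a $D(H)$-module $M'$, the change of rings spectral sequence reads
\begin{equation}\label{ss0}
\Ext^a_{D^\infty(H)}\big(M,\rH^b(\fh,M')\big)\Rightarrow\Ext^{a+b}_{D(H)}(M,M').
\end{equation}

\begin{lem}\label{ss}
Let $H$ be $P_J$ or $L_J$, and let $V$ be a locally analytic representation of $H$ on a space of compact type.
\begin{itemize}
\item[(a)] The $H$-representations $\rH_b(\fh,V)$ are smooth.
\item[(b)] Suppose that they all have countable dimension, and let $\tau$ be an admissible smooth representation of $H$. For $(M,M')=(\tau^*,V^\vee)$, the spectral sequence (\ref{ss0}) is naturally identified with
\[
\Ext_H^{a,\infty}\big(\rH_b(\fh,V),\tau\big)\Rightarrow\Ext_H^{a+b}(V,\tau).
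\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $z$ be a cycle in $\wedge^b\fh\otimes V$. For $\xi$ in a small neighbourhood of $0$ in $\mathrm{Lie}(H)$, Taylor's formula gives $\exp(\xi)z-z=\sum_{j\geq1}\xi^jz/j!$. After shrinking the neighbourhood, the series $z'=\sum_{j\geq1}\xi^{j-1}z/j!$ also converges. By Cartan's formula, $\exp(\xi)z-z$ is the boundary of $\pm\xi\wedge z'$.

(b) Let $Z_b$ be the space of cycles. Choose an algebraic complement $W_b$ to the boundaries in $Z_b$, and give it the finest locally convex topology. The map $(\wedge^{b+1}\fh\otimes V)\oplus W_b\to Z_b$ is a continuous surjection between spaces of compact type, hence is open. So the complex $\wedge^\bullet\fh\otimes V$ is strict and its homology carries the finest locally convex topology. The Hahn--Banach theorem gives $\rH^b(\fh,V^\vee)=\rH_b(\fh,V)^*$.

It remains to show that duality induces $\Ext^{a,\infty}_H(W,\tau)\cong\Ext^a_{D^\infty(H)}(\tau^*,W^*)$ for every smooth $W$. Resolve $W$ by direct sums of the projective representations $\ind_U^H1=D^\infty(H)e_U$, where $U$ is a compact open subgroup and $e_U$ is its idempotent. We have
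\[
\Hom_{D^\infty(H)}\big(M,(\ind_U^H1)^*\big)=(e_UM)^*.
\]
This is exact in $M$, so the dual of the resolution is an injective resolution of $W^*$. For $M=\tau^*$ it equals $\tau^U=\Hom_H(\ind_U^H1,\tau)$, by admissibility. The claim follows.
\end{proof}

The next lemma is a known form of Frobenius reciprocity (compare \cite[Section 6]{ST2} and \cite[Section 4]{BQ}). We include a proof in our setting.

\begin{lem}\label{frob}
The natural map $D(G)\Lot_{D(P_J)}\sigma_J^\vee\to\bI_J^\vee$ is a quasi-isomorphism. Hence $\Ext^\bullet_G(V,\bI_J)=\Ext^\bullet_{P_J}(V,\sigma_J)$ for every locally analytic representation $V$ of $G$.
\end{lem}

\begin{proof}
Put $G_0=\GL_n(\mathcal O_L)$ and $P_0=P_J\cap G_0$. The algebra $D(P_J)$ is free over $D(P_0)$, and the Iwasawa decomposition gives $D(G)=D(G_0)\otimes_{D(P_0)}D(P_J)$. So we must prove that
\[
D(G_0)\Lot_{D(P_0)}W^\vee\longrightarrow\big((\Ind_{P_0}^{G_0}W)^{\Qp\text{-}\an}\big)^\vee
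\]
is a quasi-isomorphism for $W=\sigma_J$. This is clear for $W=C^{\an}(P_0,E)$.

The de Rham complex of $P_0$, tensored with $F_J$, is a finite resolution of $C^\infty(P_0,E)\otimes F_J$ by finite sums of copies of $C^{\an}(P_0,E)$. Induction and duality are exact on spaces of compact type \cite[Section 5]{Koh}. So the assertion holds for $C^\infty(P_0,E)\otimes F_J$.

Finally, smooth representations of finite length of $L_J$ are strongly admissible \cite[Proposition 2.2]{ST1}. Therefore $\pi_J|_{P_0}$ is a direct summand of a finite sum of copies of $C^\infty(P_0,E)$, and the assertion holds for $\sigma_J$.
\end{proof}

\section{Extensions between parabolic inductions}\label{secind}

The use of the Bruhat filtration and of Lie algebra homology for such computations goes back to \cite{Sch,Q1,BQ}. The next two lemmas give a short argument that applies to all $L$ and $r$.

Fix a cocharacter of the center of $L_J$ with positive weights on $\fn_J$, and let $\eta_J\in\mathrm{Lie}(T)$ be its derivative. Recall that a Lie algebra acts on its Chevalley--Eilenberg complexes by null-homotopic maps.

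\begin{lem}\label{levi}
Inflation $\Ext^\bullet_{L_J}(1,1)\to\Ext^\bullet_{P_J}(1,1)$ is bijective. So is the map $\Ext^\bullet_{L_J}(1,1)\to\Ext^\bullet_{L_J}(\sigma_J,\sigma_J)$ induced by $\Hom_E(\sigma_J,-)$.
\end{lem}

\begin{proof}
The $\eta_J$-weight zero part of $\wedge^\bullet\fp_J$ is $\wedge^\bullet\fl_J$. Hence $\rH_\bullet(\fp_J,E)=\rH_\bullet(\fl_J,E)$, and $L_J$ acts trivially on this space. The first assertion follows from Lemma \ref{ss} and (\ref{coinv}).

The functor $\Hom_E(\pi_J,-)$ is exact, preserves injectives and commutes with $\fl_J$-invariants. It therefore induces a morphism of spectral sequences (\ref{ss0}). Since $\Hom_E(\pi_J,W^*)=(\pi_J\otimes W)^*$, the map on second pages is a direct sum of copies of the isomorphism of Proposition \ref{input}(3). Thus $\Ext^\bullet_{L_J}(1,1)\cong\Ext^\bullet_{L_J}(\pi_J,\pi_J)$.

The map from the latter group to $\Ext^\bullet_{L_J}(\sigma_J,\sigma_J)=\Ext^\bullet_{L_J}(F_J^*\otimes F_J\otimes\pi_J,\pi_J)$ is pullback along the trace $F_J^*\otimes F_J\to E$. The kernel of the trace is a sum of nontrivial irreducible algebraic representations, which have no $\fl_J$-homology. Lemma \ref{ss} concludes the proof.
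\end{proof}

Fix $I,J\subseteq\Delta$ and put $X=P_I\backslash G$. Let $V$ be $\bI_I$ or $i_I$. In the first case, let $\cV$ be the sheaf on $X$ of locally analytic sections of the homogeneous bundle with fibre $F_I$. In the second case, let $\cV$ be the constant sheaf $F_\Delta$. Let $\mathcal S$ be the sheaf of locally constant sections of the bundle with fibre $\pi_I$.

A locally analytic function with values in $\sigma_I$ takes its values locally in a finite-dimensional subspace. Hence $V=\Gamma(X,\mathcal S\otimes\cV)$ in both cases. The Lie algebra acts through $\cV$ only. Consider the Chevalley--Eilenberg complex of $P_J$-equivariant sheaves
\[
\cK=\wedge^\bullet\fp_J\otimes F_J^*\otimes\cV .
\]
Write $\cK_w$ for its stalk at the point $P_Iw$, whose stabilizer in $P_J$ is $Q_w$.

\begin{lem}\label{stalk}
\begin{itemize}
\item[(a)] For every permutation matrix $w$, the homology of $\cK_w$ is finite-dimensional, and $Q_w$ acts trivially on it.
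\item[(b)] If $J\subseteq I$, then evaluation at $1$ and the natural projections give a quasi-isomorphism $\cK_1\to\wedge^\bullet\fl_J\otimes F_J^*\otimes F_J$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose first that $V=\bI_I$. Use the chart $\xi\mapsto P_I\exp(\xi)w$, where $\xi$ lies in the Lie algebra of the unipotent radical opposite to $N_I$. It identifies $\cK_w$ with the space of germs of convergent power series with coefficients in $\wedge^\bullet\fp_J\otimes F_J^*\otimes F_I^w$. The torus $T$ acts algebraically on the coefficients. It acts linearly on the variables, through the weights of $\mathrm{Ad}(w^{-1})\fn_I$.

Choose a cocharacter of $T$ on which these weights are positive, and let $\eta$ be its derivative. There is a constant $c$ such that $\eta$ acts semisimply on the terms of degree $N$, with integer eigenvalues in $[N-c,\,cN+c]$. So $\ker\eta$ is a finite-dimensional algebraic representation of $T$.

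Every nonzero integer $e$ satisfies $|1/e|_p\leq|e|_\infty$. Dividing the terms of a series by their nonzero eigenvalues therefore preserves convergence of germs. It follows that $\cK_w=\ker\eta\oplus\mathrm{im}\,\eta$ as complexes, with $\eta$ bijective on the second summand. As $\eta$ is null-homotopic, this summand is acyclic.

The homology of $\cK_w$ is thus a finite-dimensional $\Qp$-algebraic representation of $T$ killed by $\mathrm{Lie}(T)$. Hence $T$ acts trivially on it. The group $Q_w$ is generated by $T$ and by root subgroups $U=[T,U]$, so it acts trivially as well. This proves (a).

For (b) we may take $\eta=\eta_J$, because $\fn_I\subseteq\fn_J$. The weights of $\eta_J$ on $\wedge^\bullet\fp_J$ and on $F_J^*\otimes F_I$ are nonnegative. The weight zero parts project isomorphically onto $\wedge^\bullet\fl_J$ and $F_J^*\otimes F_J$. Thus the map in (b) restricts to an isomorphism on $\ker\eta$.

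If $V=i_I$, the same proof applies with no variables and with $F_\Delta$ in place of $F_I$.
\end{proof}

\begin{pro}\label{ind}
Let $V$ be $\bI_I$ or $i_I$. If $J\not\subseteq I$, then $\Ext^\bullet_G(V,\bI_J)=0$. If $J\subseteq I$, then the composite
\begin{equation}\label{comp}
\Ext^\bullet_{P_J}(1,1)\longrightarrow\Ext^\bullet_{P_J}(\sigma_J,\sigma_J)\longrightarrow\Ext^\bullet_{P_J}(V,\sigma_J)=\Ext^\bullet_G(V,\bI_J)
\end{equation}
is bijective. The first map is induced by $\Hom_E(\sigma_J,-)$, and the second by the evaluation $V\to\sigma_I\to\sigma_J$.
\end{pro}

\begin{proof}
By Lemma \ref{frob}, $\Ext_G^\bullet(V,\bI_J)=\Ext^\bullet_{P_J}(F_J^*\otimes V,\pi_J)$. The global sections functor is exact on the profinite space $X$, so
\[
W_b:=\rH_b(\fp_J,F_J^*\otimes V)=\Gamma\big(X,\mathcal S\otimes\rH_b(\cK)\big).
\]
This representation is smooth by Lemma \ref{ss}(a). The group $P_J$ has finitely many orbits on $X$, and they are represented by permutation matrices. By \cite[1.16 and 2.23]{BZ}, $W_b$ has a finite filtration with one graded piece for each orbit, namely the compact induction of the stalk.

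By Lemma \ref{stalk}(a), the piece attached to $w$ is a finite sum of copies of $\ind_{Q_w}^{P_J}\pi_I^w$. In particular $W_b$ has countable dimension, and Lemma \ref{ss}(b) applies. If $J\not\subseteq I$, the second page of its spectral sequence vanishes by Proposition \ref{input}(4).

Suppose that $J\subseteq I$. Then $P_I\in X$ is a fixed point of $P_J$, and by Proposition \ref{input}(4) only the stalk at this point contributes to $\Ext^{\bullet,\infty}_{P_J}(W_b,\pi_J)$. By Lemma \ref{stalk}(b), this stalk is $\pi_I\otimes\rH_b(\fl_J,F_J^*\otimes F_J)$. By Proposition \ref{input}(1), its space of $N_J$-coinvariants is $\rH_b(\fl_J,F_J^*\otimes\sigma_J)$.

In view of (\ref{coinv}), inflation followed by pullback along $V\to\sigma_J$ is therefore bijective on the second pages of the spectral sequences of Lemma \ref{ss}. So it gives a bijection $\Ext^\bullet_{L_J}(\sigma_J,\sigma_J)\to\Ext^\bullet_{P_J}(V,\sigma_J)$. Since inflation commutes with $\Hom_E(\sigma_J,-)$, Lemma \ref{levi} shows that (\ref{comp}) is bijective.
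\end{proof}

\section{Formality}\label{secformal}

\subsection{Cochains of the parabolic subgroups}

A \emph{diagram} is a family of dg algebras $(\cA_I)_{I\subseteq\Delta}$ with transitive homomorphisms $\cA_I\to\cA_J$ for $J\subseteq I$. A diagram defines a dg category by the rule (\ref{Hcat}). A termwise quasi-isomorphism of diagrams induces a quasi-equivalence of these dg categories.

For an augmented $E$-algebra $D$, let $C^\bullet(D,E)=\Hom_E(D^{\otimes\bullet},E)$ be its standard cochain algebra, which computes $\Ext_D^\bullet(E,E)$. Tensor products in this section are algebraic.

If $D$ is a Hopf algebra and $\Omega$ is a dg algebra in $D$-modules, then the total complex $C^\bullet(D,\Omega)$ is a dg algebra under the cup product. In Sweedler's notation, and with Koszul signs, this product is
\[
(\varphi\cup\varphi')(u_1,\dots,u_{a+b})=\pm\sum\varphi\big(u_1^{(1)},\dots,u_a^{(1)}\big)\cdot u_1^{(2)}\cdots u_a^{(2)}\varphi'(u_{a+1},\dots,u_{a+b}).
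\]

\begin{pro}\label{formal}
There are termwise quasi-isomorphisms from the two diagrams $\big(C^\bullet(D(P_I),E)\big)_I$ and $(\cH_I)_I$ to a third diagram.
\end{pro}

\begin{proof}
Let $\Gamma_I\subseteq L_I$ be the group of monomial matrices whose nonzero entries lie in $p^{\mathbb Z}$. Put $U_I=U(\fl_I)\rtimes\Gamma_I$. This is a Hopf algebra, and the natural maps $U_I\to D(L_I)\to D(P_I)$ are compatible with inclusions $J\subseteq I$. Put $\fa_I=\Hom_{\sm}(L_I,E)^*$.

\medskip\noindent\textbf{Step 1.} \emph{The restriction $C^\bullet(D(P_I),E)\to C^\bullet(U_I,E)$ is a quasi-isomorphism.}

We have $\Gamma_I=\mathbb Z^n\rtimes\mathscr W_I$, where $\mathscr W_I$ is the Weyl group of $L_I$. Hence $\rH^\bullet(\Gamma_I,E)=(\wedge^\bullet E^n)^{\mathscr W_I}$. A monomial containing two indices from the same block is negated by a transposition, so its average is zero. It follows that
\begin{equation}\label{gamma}
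\rH^\bullet(\Gamma_I,E)=\wedge^\bullet\big((E^n)^{\mathscr W_I}\big)=\wedge^\bullet\fa_I^* .
\end{equation}
The restriction map $\Ext^\bullet_{D^\infty(L_I)}(E,E)\to\rH^\bullet(\Gamma_I,E)$ is a ring homomorphism and is bijective in degree one. By (\ref{gamma}) it is surjective. Its source is $\Ext^{\bullet,\infty}_{L_I}(1,1)$, by the proof of Lemma \ref{ss}. So the two sides have the same dimension by Proposition \ref{input}(3), and the map is bijective.

Now (\ref{ss0}) maps to the Hochschild--Serre spectral sequence
\[
\rH^a\big(\Gamma_I,\rH^b(\fl_I,E)\big)\Rightarrow\Ext^{a+b}_{U_I}(E,E).
\]
As $L_I$ acts trivially on $\rH^b(\fl_I,E)$, this map is bijective on second pages. Hence $\Ext^\bullet_{L_I}(1,1)\cong\Ext_{U_I}^\bullet(E,E)$. Restriction from $P_I$ to $L_I$ is left inverse to inflation, so it is bijective by Lemma \ref{levi}.

\medskip\noindent\textbf{Step 2.} \emph{Construction of the third diagram.}

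We adapt van Est's double complex. Let $\widehat\Omega_I$ be the de Rham algebra, with coefficients in $E$, of the formal completion of $L_I$ at $1$. Let $\fl_I$ act on it by infinitesimal left translations, and let $\Gamma_I$ act by conjugation. Let $\Omega(\fa_I)$ be the algebra of polynomial differential forms on $\fa_I$. Let $\fl_I$ act on it trivially, and let $\Gamma_I$ act by translations through the evaluation map $\Gamma_I\to\fa_I$.

Then $\Omega_I=\widehat\Omega_I\otimes\Omega(\fa_I)$ is a dg algebra in $U_I$-modules. By the Poincar\'e lemma, $E\to\Omega_I$ is a quasi-isomorphism. Pullback of forms gives transitive $U_J$-equivariant homomorphisms $\Omega_I\to\Omega_J$ for $J\subseteq I$.

The bi-invariant forms on $L_I$ and the constant forms on $\fa_I$ are closed and $U_I$-invariant. They generate the subalgebra $(\wedge^\bullet\fl_I^*)^{\fl_I}\otimes\wedge^\bullet\fa_I^*$ of $\Omega_I$.

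Let $\theta$ be the Maurer--Cartan form of $\GL_N$. By \cite{Kos}, the algebra $(\wedge^\bullet\mathfrak{gl}_N^*)^{\mathfrak{gl}_N}$ is the exterior algebra on the $\mathrm{tr}(\theta^{2i-1})$ with $1\leq i\leq N$, and $\theta^{2N}=0$ (the Amitsur--Levitzki identity). These traces are additive on block diagonal matrices. On each block of $L_I$, send $x_{i,\iota}$ to $\iota(\mathrm{tr}\,\theta^{2i-1})$ and $x_0$ to $\mathrm{val}\circ\det\in\fa_I^*$. This identifies $\cH_I$ with the above subalgebra, compatibly with restriction.

We obtain morphisms of diagrams
\[
C^\bullet(D(P_I),E)\longrightarrow C^\bullet(U_I,\Omega_I)\longleftarrow\cH_I .
\]
The left one is a quasi-isomorphism by Step 1.

\medskip\noindent\textbf{Step 3.} \emph{The right morphism is a quasi-isomorphism.}

As an $\fl_I$-module, each term of $\Omega_I$ is a direct sum of copies of the coinduced module $U(\fl_I)^*$. So it has no higher $\fl_I$-cohomology. The invariants form the complex $\wedge^\bullet\fl_I^*\otimes\Omega(\fa_I)$. Since $\fl_I$ is reductive, the inclusion $(\wedge^\bullet\fl_I^*)^{\fl_I}\subseteq\wedge^\bullet\fl_I^*$ is a quasi-isomorphism. By the Hochschild--Serre spectral sequence, the natural map
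\[
(\wedge^\bullet\fl_I^*)^{\fl_I}\otimes C^\bullet\big(\Gamma_I,\Omega(\fa_I)\big)\longrightarrow C^\bullet(U_I,\Omega_I)
\]
is a quasi-isomorphism.

It remains to consider the algebra homomorphism $\wedge^\bullet\fa_I^*\to\rH^\bullet(\Gamma_I,\Omega(\fa_I))=\rH^\bullet(\Gamma_I,E)$. For a linear function $\ell\in\fa_I^*$, the total coboundary of the $0$-cochain $\ell$ is $d\ell\pm\ell|_{\Gamma_I}$. Thus the homomorphism sends $d\ell$ to $\mp\ell|_{\Gamma_I}$. It is bijective by (\ref{gamma}).
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Let $\mathrm{Bar}_I=D(P_I)\otimes D(P_I)^{\otimes\bullet}$ be the bar resolution of the trivial $D(P_I)$-module. The cap product on the last tensor factors makes it a dg module over $C^\bullet(D(P_I),E)$. This action commutes with $D(P_I)$ and induces the usual identification of the cohomology with $\Ext^\bullet_{P_I}(1,1)$.

Let $\mathbf X_I$ be the total complex of the two-sided bar construction
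\[
D(G)\otimes D(P_I)^{\otimes\bullet}\otimes\Hom_E(\sigma_I,\mathrm{Bar}_I).
\]
It is a bounded above complex of free $D(G)$-modules. By Lemma \ref{frob}, it is a resolution of $\bI_I^\vee$. It inherits a $D(G)$-linear action of $C^\bullet(D(P_I),E)$.

For $J\subseteq I$, the maps $D(P_J)\to D(P_I)$ and $\sigma_I\to\sigma_J$ induce a map $\mathbf X_J\to\mathbf X_I$. These maps are strictly transitive and linear over $C^\bullet(D(P_I),E)$, and they lie over the surjections $\bI_J^\vee\to\bI_I^\vee$.

Let $\cA$ be the dg category of the diagram $\cA_I=C^\bullet(D(P_I),E)^{\mathrm{op}}$. We get a contravariant dg functor $I\mapsto\mathbf X_I$ on $\cA$. It sends $x\in\Hom_{\cA}(I,J)$ to the composite $\mathbf X_J\xrightarrow{x}\mathbf X_J\to\mathbf X_I$.

Under the adjunction of Lemma \ref{frob}, the map that this functor induces on cohomology is (\ref{comp}). By Proposition \ref{ind}, the functor is a quasi-equivalence onto the opposite of the full dg category on the $\mathbf X_I$. Each $\cH_I$ is graded commutative, so Proposition \ref{formal} connects $\cA$ with $\cH$ by quasi-equivalences. This proves formality. It also gives an equivalence between $\Tr(\cH)$ and the triangulated category generated by the $\bI_I$.

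The twisted complex $C_I$ involves only the units of the algebras in a diagram, and all our morphisms of diagrams preserve units. Hence $C_I$ corresponds to the Tits complex, that is, to $v_I^{\an}$ by Proposition \ref{input}(2). By descending induction on $I$, the $C_I$ generate $\Tr(\cH)$. This proves (i).

By Proposition \ref{ind}, the restriction $\Ext_G^\bullet(\bI_K,\bI_J)\to\Ext^\bullet_G(i_K,\bI_J)$ is bijective for all $K$ and $J$. The inclusions $i_K\subseteq\bI_K$ form a morphism between the two Tits complexes, and the $\bI_J$ generate $\cD$. Part (ii) follows by d\'evissage. \qed

\section{Extensions between generalized Steinberg representations}

\subsection{The extension groups in all degrees}

Fix $I,J\subseteq\Delta$. Let $\mathsf C$ be the total complex of the cube of restriction maps between the $\cH_K$ with $\Delta\setminus K\subseteq I\setminus J$. If $L_K$ has $l$ blocks, we place the degree $a$ part of $\cH_K$ in degree $a+l$. The following statement involves no representation theory, and it is proved in the Appendix.

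\begin{pro}\label{tor}
The Poincar\'e polynomial of the cohomology of $\mathsf C$ is $\phi_{0,1}$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{B}, both families of extension groups are computed by the complex $\Hom_{\cH}(C_I,C_J)$. This complex has a summand $\cH_K$ for each pair $(K',K)$ with $I\subseteq K'$ and $J\subseteq K\subseteq K'$. The degree $a$ part of this summand lies in degree $a+|K'\setminus I|-|K\setminus J|$. Up to sign, each component of the differential is an identity map that enlarges $K'$, or a restriction map that shrinks $K$.

The pairs with $I\cup K\neq\Delta$ span a subcomplex. Filter it by $|K|$. Its graded pieces are sums of total complexes of constant cubes of positive dimension, so it is acyclic.

In the quotient we have $K'=\Delta$ and $\Delta\setminus K\subseteq I\setminus J$. Since $l=|\Delta\setminus K|+1$, the degree above equals $a+l+|J|-|I|-1$. So the quotient is $\mathsf C$, with degrees raised by $|J|-|I|-1=|J\setminus I|-m$. Now apply Proposition \ref{tor}.
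\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
(a) Here $m=2$, and $\mathsf C$ is the map $\mathsf H_k\to\mathsf H_a\otimes\mathsf H_b$, with degrees raised by $1$ and $2$ respectively. This map factors through the quotient $\mathsf H_b$ of $\mathsf H_k$. It is injective on $\mathsf H_b$, as one sees by composing with the augmentation of $\mathsf H_a$. So its kernel and cokernel have Poincar\'e polynomials $h_k-h_b$ and $h_b(h_a-1)$.

(b) Here $m=k$ and $s_a=a$. For $u_i=\phi_{k-i,k-i+1}$, the recursion (\ref{rec}) reads
\[
u_i=\delta_{i,0}+t\delta_{i,1}+t\sum_{j=1}^ig_ju_{i-j}.
\]
Thus $u_k$ is the coefficient of $y^k$ in $(1+ty)/(1-t\sum_jg_jy^j)$. Since $\mathsf P_{\Delta,\emptyset}=t^{-k}u_k$, it remains to replace $y$ by $y/t$.

(c) Note that $g_j\equiv c_jt^{2j-1}$ modulo $t^{2j}$. Put $e_{m+1}=0$ and $e_m=1$. For $b<m$, put $e_b=\sum_jc_je_{b+j}$, summed over those $1\leq j\leq m-b$ for which $s_b,\dots,s_{b+j-1}$ are consecutive integers. We claim that
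\[
\phi_{a,b}\in t^{2(m-b)+1}\big(e_b+t\,\mathbb Z[[t]]\big)\qquad(a<b).
\]
This is clear for $b=m+1$. For $b\leq m$ we argue by induction along (\ref{rec}).

In the first sum we have $f_j(a)<b$, so its terms have order greater than $2(m-b)+1$. In the second sum we have $f_j(b)\leq b+j$, so its terms have order at least $2(m-b)+1$. Only the terms with $f_j(b)=b+j$ can contribute in that degree. Each of them contributes $c_je_{b+j}$, because $\max(b,f_j(a))<b+j$. Finally, for $b+j\leq m$, the equality $f_j(b)=b+j$ says exactly that $s_b,\dots,s_{b+j-1}$ are consecutive. This proves the claim.

Hence $\mathsf P_{I,J}$ starts with $e_1t^{|J\setminus I|+m-1}$. Here $m-1=|I\setminus J|$, and $e_1>0$ is the stated sum.

(d) If $L_K$ has $l$ blocks, of sizes $n_i$, then the summand $\cH_K$ of $\mathsf C$ has top degree $d\sum n_i^2+2l$. This is at most $dn^2+2$, because $n^2-\sum n_i^2\geq2(l-1)$. The top class of $\cH_\Delta$ has degree $dn^2+2$, so it is a cocycle. It is not a coboundary, as no component of the differential maps to $\cH_\Delta$. Raising degrees by $|J|-|I|-1$ gives (d).
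\end{proof}

\subsection{The category of iterated extensions}

Let $\cH'_I\subseteq\cH_I$ be the subalgebra generated in degree one. These subalgebras form a diagram, and hence a dg subcategory $\cH'\subseteq\cH$. Sending the $x_{i,\iota}$ with $i\geq2$ to zero defines a retraction $\cH\to\cH'$. Therefore $\Tr(\cH')\to\Tr(\cH)$ is faithful. The complexes $C_I$ are defined over $\cH'$.

Identify the degree one part of $\mathsf H_j$ with $\sX$, by means of the basis $\mathrm{val}$, $(\iota\circ\log)_{\iota\in\Sigma_L}$, where $\log p=0$. The degree one part of $\cH_I$ then has one copy of $\sX$ for each block of $L_I$. For $s\in(\Delta\setminus I)\cup\{k\}$, consider the diagonal copy of $\sX$ in the blocks that occupy the first $sr$ rows. These copies give a direct sum decomposition, so that
\begin{equation}\label{split}
\cH'_I=\wedge^\bullet\sX\otimes\bigotimes_{s\in\Delta\setminus I}\wedge^\bullet\sX .
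\end{equation}
In this description, the restriction maps are the inclusions of tensor factors.

\begin{lem}\label{koszul}
There is a fully faithful triangulated functor from $\Tr(\cH')$ to the derived category of $\cB$-modules that sends $C_I$ to $S_I$.
\end{lem}

\begin{proof}
We first consider a single factor $B$. Write a $B$-module as $M=M_0\oplus M_1$. For an $R$-module $N$, let $Y(N)=N\oplus N$ be the module of column vectors. Thus $\partial$ acts on it by $1$, and $\alpha(u)$ acts by $u$.

The exact functor $Y$ is left adjoint to $M\mapsto M_0$ and right adjoint to $M\mapsto M_1$. Hence
\[
\Ext_B^\bullet(Y(N),M)=\Ext_R^\bullet(N,M_0),\qquad\Ext_B^\bullet(M,Y(N))=\Ext^\bullet_R(M_1,N).
\]
The second column of $B$ is a projective module, and it maps onto $S_1$ with kernel $Y(\fm)$. We deduce
\begin{equation}\label{extB}
\begin{gathered}
\Ext^\bullet_B(S_1,S_1)=E,\qquad \Ext^\bullet_B(Y(E),S_1)=0,\\
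\Ext^\bullet_B(Y(E),Y(E))=\Ext^\bullet_B(S_1,Y(E))=\Ext_R^\bullet(E,E).
\end{gathered}
\end{equation}

Let $\Omega$ be the polynomial de Rham complex of the affine space $\sX^*$. The algebra $R$ acts on it by differential operators with constant coefficients, and this makes $\Omega$ an injective resolution of the $R$-module $E$. Multiplication by constant forms is an $R$-linear action of $\wedge^\bullet\sX$ on $\Omega$. It induces an isomorphism $\wedge^\bullet\sX\cong\Ext_R^\bullet(E,E)$.

By (\ref{split}), these actions and the inclusions $S_1\subseteq Y(E)\subseteq Y(\Omega)$ define a dg functor from $\cH'$ to complexes of $\cB$-modules:
\[
I\longmapsto\Omega\otimes\bigotimes_{s\in I}S_1\otimes\bigotimes_{s\in\Delta\setminus I}Y(\Omega).
\]
The algebras $R$ and $B$ are noetherian, so the K\"unneth formula holds for extension groups of their finite-dimensional modules. By (\ref{extB}), the induced functor on $\Tr(\cH')$ is fully faithful.

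The image of $C_I$ is the tensor product of $\Omega$, of $S_1$ for each $s\in I$, and of the cone of $S_1\to Y(\Omega)$ for each $s\in\Delta\setminus I$. This cone is quasi-isomorphic to $S_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{koszul}, $\Tr(\cH')$ is equivalent to the triangulated category generated by the $S_I$, which contains all nilpotent modules. Composing with $\Tr(\cH')\to\Tr(\cH)\simeq\cD$ gives a faithful triangulated functor $\Xi$ on this category, with $\Xi(S_I)=v_I^{\an}$.

Coadmissible modules are stable under extensions \cite[Section 2]{ST2}. Hence $\Xi$ restricts to an exact functor from nilpotent modules to $\cF$.

For nilpotent modules $M$ and $M'$, the maps
\begin{equation}\label{xi}
\Ext^i_{\cB}(M,M')\longrightarrow\Ext^i_G(\Xi M,\Xi M')
\end{equation}
are injective for all $i$, since $\Xi$ is faithful. We show that they are bijective for $i\leq1$.

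By Theorem \ref{C} we have $\mathsf P_{I,I}=h_k$. Together with Corollary \ref{D}(c), this gives $\dim\Hom_G(v_I^{\an},v_J^{\an})=\delta_{I,J}$ and
\[
\dim\Ext^1_G(v_I^{\an},v_J^{\an})=
\begin{cases}
d+1&\text{if $I=J$, or $I=J\sqcup\{s\}$ for some $s$,}\\
1&\text{if $J=I\sqcup\{s\}$ for some $s$,}\\
0&\text{otherwise.}
\end{cases}
\]
These are the numbers of arrows from $I$ to $J$ in the quiver of $\cB$. The relations of $\cB$ are commutators and the cubic relations (\ref{cubic}), so these numbers also equal $\dim\Ext^1_{\cB}(S_I,S_J)$.

Thus (\ref{xi}) is bijective for $i\leq1$ when $M$ and $M'$ are simple. The general case follows by induction on the lengths, using the five lemma and the injectivity for $i=2$. Hence $\Xi$ is fully faithful on nilpotent modules, and its essential image is stable under extensions. This image is therefore $\cF$.

It remains to normalize $\Xi$. The center $L^\times$ of $G$ acts on all the $v_I^{\an}$ through the same character $\omega$. For $V\in\cF$, the map $z\mapsto\log(\omega(z)^{-1}z|_V)$ is a continuous homomorphism from $L^\times$ to the finite-dimensional space $\End_G(V)$. It defines an element of $\sX\otimes\End_G(V)$ that is natural in $V$.

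Let $\widehat\cB$ be the completion of $\cB$ along its arrow ideal $\fr$. Through $\Xi$, we obtain central elements $\zeta(u)\in\fr\widehat\cB$ that depend linearly on $u\in\sX^*$. The representation $\Xi(M)$ has a central character if and only if all the $\zeta(u)$ annihilate $M$.

Let $\varepsilon_I\in\cB$ be the idempotent of the vertex $I$. Since $\zeta(u)$ is central, there is an endomorphism $\theta_I$ of $\sX^*$ such that
\[
\varepsilon_I\zeta(u)\equiv\varepsilon_I(\theta_I(u)\otimes1)\pmod{\fr^2}.
\]
For $\psi\in\sX$, consider the self-extension $v_I^{\an}\otimes(1+\epsilon\,\psi\circ\det)$ with coefficients in $E[\epsilon]/\epsilon^2$. The element $\zeta(u)$ acts on it by $n\,u(\psi)\,\epsilon$. Hence $\theta_I$ is injective, and so bijective.

Consider the continuous endomorphism of $\widehat\cB$ that fixes $1\otimes\bigotimes_sB$ and sends $u\otimes1$ to $\zeta(u)$. It is surjective modulo $\fr^2$. It is therefore surjective on each of the finite-dimensional algebras $\cB/\fr^N$, and so it is an automorphism. Twisting modules by its inverse before applying $\Xi$ gives the required normalization.
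\end{proof}

We give two consequences. The first one attaches a unique representation containing all the $v_I^{\an}$ to a collection of simple $\mathscr L$-invariants.

\begin{cor}
Consider the objects of $\cF$ in which every $v_I^{\an}$ occurs exactly once, and whose only simple subobject in $\cF$ is $\St^{\an}$. Their isomorphism classes are in bijection with the families $(\mathscr L_s)_{s\in\Delta}$ of lines in $\sX$.
\end{cor}

\begin{proof}
Let $M=\bigoplus_IM_I$ be the corresponding module, so that $\dim M_I=1$ for all $I$. Write $\alpha_s(u)$ and $\partial_s$ for the arrows of the $s$-th factor of $\cB$. By nilpotence, every closed path of positive length acts by zero.

Let $y_\Delta$ span $M_\Delta$. The submodule that it generates contains $M_\emptyset$. Hence $\prod_s\alpha_s(u_s)y_\Delta\neq0$ for suitable $u_s\in\sX^*$. The vectors $y_I=\prod_{s\notin I}\alpha_s(u_s)y_\Delta$ then form a basis of $M$, and each $\partial_s$ kills them.

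Define $\psi_s\in\sX\setminus\{0\}$ by $\alpha_s(u)y_\Delta=u(\psi_s)y_{\Delta\setminus\{s\}}$. Since different factors of $\cB$ commute, we get $\alpha_s(u)y_I=u(\psi_s)y_{I\setminus\{s\}}$ whenever $s\in I$.

Conversely, for any nonzero $\psi_s$, these formulas define a module with the required properties. Its isomorphism class determines the lines $E\psi_s$, and depends only on them.
\end{proof}

\begin{cor}\label{massey}
Let $I=J\sqcup\{s\}$. Let $\psi,\psi'\in\Ext^1_G(v_I^{\an},v_J^{\an})\cong\sX$ be linearly independent, and let $0\neq\gamma\in\Ext_G^1(v_J^{\an},v_I^{\an})$. Then the Massey product $\langle\psi,\gamma,\psi'\rangle$ is defined and does not contain $0$. In particular, for $k\geq2$ the derived endomorphism algebra of $\bigoplus_Iv_I^{\an}$ is not formal.
\end{cor}

\begin{proof}
The relation (\ref{cubic}) imposes no condition on nilpotent modules of length three. So there are objects of length three in $\cF$ whose consecutive extension classes are $(\psi,\gamma)$, respectively $(\gamma,\psi')$. Hence the Yoneda products $\psi\gamma$ and $\gamma\psi'$ vanish.

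Suppose that the Massey product contains $0$. Then there is an object of $\cF$ with graded pieces $v_J^{\an},v_I^{\an},v_J^{\an},v_I^{\an}$, from bottom to top, and with consecutive extension classes $\psi,\gamma,\psi'$. On the corresponding module, $\alpha_s(u)\partial_s\alpha_s(u')$ maps the top piece to the bottom piece by a fixed nonzero multiple of $u(\psi)u'(\psi')$. This expression is not symmetric in $u$ and $u'$, which contradicts (\ref{cubic}).

Since $\dim\sX\geq2$, such classes $\psi,\psi'$ exist whenever $k\geq2$.
\end{proof}

\section{Appendix: proof of Proposition \ref{tor}}

\subsection{A triangular matrix algebra}

Make $\mathsf H_k$ a Hopf algebra by declaring its generators primitive. The $\mathsf H_j$ with $j\leq k$ are quotient Hopf algebras. Put $\Lambda_0=E$ and $\Lambda_j=\mathsf H_j^*$, graded in nonnegative degrees. Then $\Lambda_0\subseteq\dots\subseteq\Lambda_k$ are exterior algebras on an increasing family of sets of generators, and $\Lambda_j$ has Poincar\'e polynomial $h_j$. The dual of $\mathsf H_{j+j'}\to\mathsf H_j\otimes\mathsf H_{j'}$ is multiplication inside $\Lambda_k$.

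Let $\sU$ be the algebra of upper triangular matrices over $E$, with matrix units $\epsilon_{ab}$ for $0\leq a\leq b\leq m$. Write $\epsilon_a=\epsilon_{aa}$ and $\epsilon_{m+1}=0$. Consider the graded algebra
\[
A=\bigoplus_{a\leq b}\epsilon_{ab}\otimes\Lambda_{s_b-s_a}\ \subseteq\ \sU\otimes\Lambda_k .
\]
It contains $\sU$, and the augmentation of $\Lambda_k$ gives a retraction $A\to\sU$.

For $0\leq a\leq b\leq m+1$, let $M_{a,b}$ be the cokernel of the natural inclusion $\epsilon_b\sU\to\epsilon_a\sU$. This right $\sU$-module is one-dimensional at the vertices $a,\dots,b-1$, and zero at the other vertices. Let $E_m$ be the simple left module at the vertex $m$.

For a bounded complex $N$ of finite-dimensional graded right $A$-modules, let $\Phi(N)$ be the Poincar\'e polynomial of the homology of $N\Lot_AE_m$. Here we grade by the sum of the homological degree and the internal degree.

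The normalized bar complex relative to the diagonal matrices, which computes $M_{0,1}\Lot_AE_m$, has $l$-th term
\[
\bigoplus_{0=a_0<\dots<a_l=m}\Lambda_{s_{a_1}-s_{a_0}}\otimes\dots\otimes\Lambda_{s_{a_l}-s_{a_{l-1}}} .
\]
Its differential is the alternating sum of the multiplications of adjacent factors. So it is the dual of $\mathsf C$, and we must prove that $\Phi(M_{0,1})=\phi_{0,1}$.

If $W$ is a graded right $\Lambda_k$-module, then $M_{a,b}\otimes W$ is a right $A$-module. For $a<b$, it depends only on the restriction of $W$ to $\Lambda_{\rho(a,b)}$. Put
\[
\phi'_{a,b}=\Phi(M_{a,b}\otimes\Lambda_k)/h_k .
\]
Suppose that $W$ is free of finite rank over $\Lambda_{\rho(a,b)}$, and let $[W]$ be its Poincar\'e polynomial. As $\Lambda_k$ is also free over $\Lambda_{\rho(a,b)}$, we get
\begin{equation}\label{free}
\Phi(M_{a,b}\otimes W)=[W]\,\phi'_{a,b}.
\end{equation}
In particular $\Phi(M_{0,1})=\phi'_{0,1}$, since $\rho(0,1)=0$. It now suffices to show that the $\phi'_{a,b}$ satisfy (\ref{rec}).

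\subsection{The recursion}

For $1\leq j\leq k$, let $\sU_j$ be the quotient of $\sU$ by the ideal spanned by the $\epsilon_{ab}$ with $s_b-s_a\geq j$. Put $W_j=\Lambda_j/\Lambda_{j-1}$. This is a free $\Lambda_{j-1}$-module with $[W_j]=g_j$. We let $\Lambda_k$ act on it through the projection $\Lambda_k\to\Lambda_{j-1}$ that kills the other generators.

We claim that there is an exact sequence of graded $(\sU,A)$-bimodules
\begin{equation}\label{bimod}
0\longrightarrow A\longrightarrow\sU\otimes\Lambda_k\longrightarrow\bigoplus_{j=1}^k\sU_j\otimes W_j\longrightarrow0 .
\end{equation}
Define the level of a monomial $\mu\in\Lambda_k$ to be the least $j$ such that $\mu\in\Lambda_j$. The quotient $(\sU\otimes\Lambda_k)/A$ has a basis formed by the $\epsilon_{ab}\otimes\mu$, where $\mu$ has level $j>s_b-s_a$.

Multiply such an element on the right by a monomial $\epsilon_{bc}\otimes\mu'$ of $A$. If $j\leq s_c-s_a$, the product lies in $A$. Otherwise $\mu'$ has level at most $s_c-s_b<j$, so $\mu\mu'$ is zero or has level $j$. This is exactly the module structure of the last term of (\ref{bimod}), and the claim follows.

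Let $M=M_{a,b}$ with $a<b$. Applying $M\Lot_{\sU}-$ to (\ref{bimod}) gives a distinguished triangle of right $A$-modules
\[
M\Lot_{\sU}A\longrightarrow M\otimes\Lambda_k\longrightarrow\bigoplus_j\big(M\Lot_{\sU}\sU_j\big)\otimes W_j .
\]
After applying $-\Lot_AE_m$, the first map becomes split injective. Indeed, the augmentation of $\Lambda_k$ and the retraction $A\to\sU$ give maps
\[
M\Lot_{\sU}E_m\longrightarrow(M\otimes\Lambda_k)\Lot_AE_m\longrightarrow M\Lot_AE_m\longrightarrow M\Lot_{\sU}E_m
\]
whose composite is the identity. The resolution $\epsilon_b\sU\to\epsilon_a\sU$ shows that the homology of $M\Lot_{\sU}E_m$ has Poincar\'e polynomial $\delta_{a,m}+t\delta_{b,m}$. Therefore
\begin{equation}\label{sum}
h_k\,\phi'_{a,b}=\delta_{a,m}+t\,\delta_{b,m}+\sum_{j=1}^k\Phi\big((M\Lot_{\sU}\sU_j)\otimes W_j\big).
\end{equation}

By the same resolution, $M\Lot_{\sU}\sU_j$ is the complex $M_{b,f_j(b)}\to M_{a,f_j(a)}$. Its differential is bijective at every vertex where both terms are nonzero. Its homology in degrees $0$ and $1$ is therefore
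\[
M_{a,\min(b,f_j(a))}\qquad\text{and}\qquad M_{\max(b,f_j(a)),\,f_j(b)}
\]
respectively. As $\sU$ is hereditary, the complex is isomorphic to the sum of its shifted homology modules in the derived category of right $\sU$-modules.

Each of these two modules, if it is nonzero, is of the form $M_{a',b'}$ with $b'\leq f_j(a')$, that is, with $\rho(a',b')<j$. So $W_j$ is free over $\Lambda_{\rho(a',b')}$, and (\ref{free}) applies. Thus (\ref{sum}) becomes
\[
h_k\,\phi'_{a,b}=\delta_{a,m}+t\,\delta_{b,m}+\sum_{j=1}^kg_j\,\phi'_{a,\min(b,f_j(a))}+t\sum_{j=1}^kg_j\,\phi'_{\max(b,f_j(a)),\,f_j(b)} .
\]
Finally, $f_j(a)\geq b$ if and only if $j>\rho(a,b)$. The corresponding terms of the first sum add up to $(h_k-h_{\rho(a,b)})\phi'_{a,b}$. Moving them to the left gives (\ref{rec}). Hence $\phi'_{a,b}=\phi_{a,b}$ for all $a\leq b$, and Proposition \ref{tor} is proved. \qed

\end{document}
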